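\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Hyp}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{Zam}{Remark}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cn}[1]{\langle #1\rangle}
\DeclareMathOperator{\mes}{mes}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of Kan's strengthening\\ of the Bourgain--Kontorovich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the infinite continued fractions with partial quotients in a finite alphabet form a set of Hausdorff dimension greater than $4/5$. Kan showed that a positive proportion of the natural numbers are then denominators of finite continued fractions over this alphabet. We give a short self-contained proof, which needs no Bourgain--Kontorovich ensemble. Each continued fraction is cut once, the large sieve is applied to the first part, and the second part is controlled by a determinant.

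\noindent\textbf{Bibliography:} 15 titles.

\noindent\textbf{Keywords:} Zaremba's conjecture, continuant, exponential sum, large sieve.
\end{abstract}

\section{History of the problem}

Fix a finite alphabet $\A\subset\mathbb N$ with at least two letters, and consider the continued fractions
\[
[d_1,\dots,d_k]=\cfrac{1}{d_1+\cfrac{1}{d_2+\dots+\cfrac{1}{d_k}}},\qquad d_1,\dots,d_k\in\A .
\]
Their reduced denominators up to $N$ form a set $\D_\A(N)$. The infinite continued fractions over $\A$ form a Cantor set, whose Hausdorff dimension we call $\delta_\A$.

\begin{Hyp}[Zaremba \cite{Zar}]
Some alphabet $\A=\{1,\dots,A\}$ has $|\D_\A(N)|=N$ for all natural $N$. One expects $A=5$ to suffice.
\end{Hyp}

Bourgain and Kontorovich \cite{BK} proved that
\begin{equation}\label{pos}
|\D_\A(N)|\gg N
\end{equation}
when $\delta_\A>307/312$, and that almost every integer free of congruence obstructions is then a denominator. Frolenkov and Kan \cite{FK} obtained \eqref{pos} for $\delta_\A>5/6$. Huang \cite{Hu} extended the ``almost every'' statement to that range; for the size of the exceptional set see also \cite{MOW}. Kan \cite{K3} reached $\delta_\A>4/5$, and later lowered the threshold to $0.7862\ldots$, $0.7807\ldots$ and $0.7748\ldots$ in \cite{K4,K5,K21}. A recent preprint of Zhang \cite{Zh}, building on Shkredov \cite{Sh}, derives the conjecture for sufficiently large $A$ from expansion in $SL_2(\Z/q\Z)$. That result does not cover a prescribed alphabet of dimension close to $4/5$.

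The method of \cite{BK} uses an exponential sum over an \emph{ensemble}. This is a product of about $\log\log N$ sets of matrices, each selected to have controlled norm, direction and word length. It was introduced because the sum over all matrices of bounded norm could not be estimated \cite[\S1.3]{BK}. The proof in \cite{K3} imports the ensemble of Frolenkov and Kan, splits it into four factors, and passes from $\ell^1$ to $\ell^2$ bounds by a lemma of Konyagin. The shorter paper \cite{K5} quotes the ensemble and the main reductions from its predecessors.

\section{Main results}

Our purpose is to prove the main theorem of \cite{K3} without this apparatus.

\begin{Th}[{Kan \cite[Theorem 2.1]{K3}}]\label{main}
If $\delta_\A>4/5$, then $|\D_\A(N)|\gg N$ for all sufficiently large $N$.
\end{Th}

Since we discard no continued fractions, the proof also bounds the true multiplicities. Let $r(d)$ be the number of nonempty sequences $d_1,\dots,d_k\in\A$ for which $[d_1,\dots,d_k]$ has reduced denominator $d$.

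\begin{Th}\label{second}
If $\delta_\A>4/5$ and $N$ is sufficiently large, then
\[
\sum_{d\le N}r(d)^2\ll\frac1N\Bigl(\sum_{d\le N}r(d)\Bigr)^2,
\]
and there are $\gg N$ integers $d\le N$ with $r(d)\gg N^{2\delta_\A-1}$.
\end{Th}

\begin{Zam}
As noted in \cite{K3}, Jenkinson's computations \cite{Je} give $\delta_\A>4/5$ for $\A=\{1,2,3,4,n\}$ with $6\le n\le10$.
\end{Zam}

\begin{Zam}
In \cite{K3} the main theorem is supplemented by an ``almost every'' statement, obtained by appeal to the major arc analysis of \cite{Hu}. We do not reprove that supplement, and we do not reach the later thresholds of \cite{K4,K5,K21}.
\end{Zam}

\section{Sources of the ideas}

The reduction to a mean square and the use of the bilinear identity \eqref{bil} are due to Bourgain and Kontorovich. The rounding and determinant steps in Lemma \ref{pair} descend from \cite{BK,FK} and \cite[\S8]{K3}. It was Kan \cite[\S9]{K3} who saw that closeness of slopes and a congruence give two separate savings, and this is the origin of the number $4/5$. Lemma \ref{count} is a weak form of Hensley's estimate \cite{He}. Lemma \ref{sieve} is the large sieve with Gallagher's proof \cite{Ga}. The plan of \S\ref{general} resembles Falconer's estimate for projections \cite{Fa}.

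The simplification comes from three changes.
\begin{itemize}
\item A smooth cutoff, separated by the usual Fourier inversion, replaces the ensemble. The large sieve absorbs the resulting shifts and gives the mean square directly.
\item One packing estimate (Lemma \ref{pack}) gives both of Kan's savings, so two factors suffice in place of four.
\item For frequencies far from rationals with small denominator, we take the second factor so short that the determinant must vanish. This replaces the case analysis of \cite[Lemmas 8.5 and 8.6]{K3}.
\end{itemize}
No result of the cited papers is assumed in the proofs.

\section{Notation}

Put $A=\max\A$ and $e(x)=e^{2\pi ix}$. Constants implied by $\ll$, $\asymp$ and $O$ depend only on $\A$. For a vector $x$, $|x|$ is the maximum norm. For a real $x$, $\|x\|$ is the distance to $\Z$. Lebesgue measure is written $\mes$. A \emph{word} is a finite, possibly empty, sequence of letters of $\A$, and $ww'$ denotes concatenation.

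\section{Continuants and matrices}

To a word $w=(d_1,\dots,d_k)$ attach the matrix and the two vectors
\[
g(w)=\begin{pmatrix}0&1\\1&d_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&d_k\end{pmatrix}
=\begin{pmatrix}*&b\\c&d\end{pmatrix},\qquad u(w)=\binom cd,\qquad v(w)=\binom bd .
\]
Here $0\le b,c\le d$, and both vectors are primitive because $\det g(w)=\pm1$. The continued fraction of $w$ is $[w]=b/d$, and its \emph{continuant} is $\cn w=d$. For the empty word these are $0$ and $1$. A rational number has at most two continued fraction expansions, and transposing $g(w)$ reverses $w$. Hence each of the maps $w\mapsto[w]$, $u(w)$, $v(w)$ is at most two-to-one.

Matrix multiplication gives
\begin{equation}\label{bil}
\cn{ww'}=u(w)\cdot v(w'),\qquad\text{so}\qquad \cn w\cn{w'}\le\cn{ww'}\le2\cn w\cn{w'} .
\end{equation}
Since $v(ww')=g(w)v(w')$, we have $|\det(v(w),v(ww'))|\le\cn{w'}$, and therefore
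\begin{equation}\label{near}
\bigl|[ww']-[w]\bigr|\le\cn w^{-2}.
\end{equation}

\section{Basic properties of the set of words}

For $X\ge1$ let $W(X)$ be the number of words with $\cn w\le X$. Counting fractions gives $W(X)\ll X^2$. Let $P(X)$ be the set of words with $\cn w>X$ all of whose proper prefixes have continuant at most $X$. Every word with $\cn w>X$ has exactly one prefix in $P(X)$. The elements of $P(X)$ are the leaves of a tree with $W(X)$ inner vertices, each having $|\A|$ children. Together with \eqref{bil} this gives
\begin{equation}\label{leaves}
|P(X)|=(|\A|-1)W(X)+1,\qquad X<\cn w\le2AX\quad\text{for }w\in P(X).
\end{equation}

\begin{Le}\label{count}
There is a number $\sigma\in[\delta_\A,1]$ such that $W(X)\asymp X^{2\sigma}$ for $X\ge1$.
\end{Le}

\begin{proof}
Let $X,X'\ge1$. Cutting a word after its prefix in $P(X)$, and conversely appending words to elements of $P(X)$, we find
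\begin{gather*}
W(XX')\le W(X)+|P(X)|\,W(X')\ll W(X)W(X'),\\
W(X)W(X')\le|P(X)|\,W(X')\le W(4AXX')\ll W(XX').
\end{gather*}
The last step uses the first line. Thus the monotone function $f(t)=\log W(e^t)$ satisfies $f(s+t)=f(s)+f(t)+O(1)$. By Fekete's subadditivity lemma, $f(t)/t$ tends to a limit $2\sigma\le2$. Letting $n\to\infty$ in $f(nt)/n=f(t)+O(1)$ gives $f(t)=2\sigma t+O(1)$.

By \eqref{near}, the $O(X^{2\sigma})$ closed intervals of radius $X^{-2}$ about the points $[w]$, $w\in P(X)$, cover all infinite continued fractions over $\A$. Hence $\delta_\A\le\sigma$.
\end{proof}

In fact $\sigma=\delta_\A$, but we shall not need this.

\begin{Le}\label{pack}
Let $\ell,\varepsilon>0$. A set of fractions $[w]$ which lie in an interval of length $\ell$ and are pairwise at least $\varepsilon$ apart has $O(1+(\ell/\varepsilon)^\sigma)$ elements.
\end{Le}

\begin{proof}
We may assume $\varepsilon\le\ell\le1$. Given $w$, let $w_1$ be its longest prefix with $\cn{w_1}\le\ell^{-1/2}$. Let $w_2$ be the longest prefix of the remainder with $\cn{w_2}\le(\ell/\varepsilon)^{1/2}$. By \eqref{bil} and maximality, $\cn{w_1}\gg\ell^{-1/2}$ unless $w=w_1$, and $\cn{w_1w_2}\gg\varepsilon^{-1/2}$ unless $w=w_1w_2$. So in every case \eqref{near} gives
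\[
\bigl|[w]-[w_1]\bigr|\ll\ell,\qquad \bigl|[w]-[w_1w_2]\bigr|\ll\varepsilon .
\]
Distinct fractions with denominators at most $\ell^{-1/2}$ are at least $\ell$ apart, so the first bound leaves $O(1)$ choices for $w_1$. Lemma \ref{count} leaves $O((\ell/\varepsilon)^\sigma)$ choices for $w_2$. By the second bound, each pair $(w_1,w_2)$ accounts for $O(1)$ elements of the set.
\end{proof}

\section{A sufficient condition for the estimate (\ref{pos})}

Fix a smooth function $\psi$ supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. For large $N$ put
\[
S(\theta)=\sum_w\psi\bigl(\cn w/N\bigr)\,e\bigl(\theta\cn w\bigr)=\sum_d\psi(d/N)\,r(d)\,e(\theta d).
\]
Define the \emph{height} of $\theta\in[0,1)$ by
\[
H(\theta)=\min_{q\in\mathbb N}\,\max\{q,\,N\|q\theta\|\}.
\]
Dirichlet's theorem gives $H(\theta)\le\sqrt N$. Take the least $q$ attaining the minimum, let $a$ be the integer nearest to $q\theta$, and write
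\begin{equation}\label{aq}
\theta=\frac aq+\beta,\qquad\text{so that}\qquad H(\theta)=q\max\{1,N|\beta|\}.
\end{equation}
Minimality forces $\gcd(a,q)=1$. As $Q$ and $K$ run over $1,2,4,\dots$, the sets
\[
Z_{Q,K}=\bigl\{\theta:\ Q\le q<2Q,\quad K\le\max\{1,N|\beta|\}<2K\bigr\}
\]
partition $[0,1)$, and
\begin{equation}\label{height}
QK\le H(\theta)\le\sqrt N\qquad\text{for }\theta\in Z_{Q,K}.
\end{equation}

\begin{Le}\label{suff}
Let $\delta_\A>4/5$. Suppose that for some $\eta=\eta(\A)>0$, all large $N$ and all $Q,K$,
\begin{equation}\label{goal}
\int_{Z_{Q,K}}|S(\theta)|^2\,d\theta\ll N^{4\sigma-1}(QK)^{-\eta}.
\end{equation}
Then the conclusions of Theorems \ref{main} and \ref{second} hold.
\end{Le}

\begin{proof}
Summing the geometric series in $Q$ and $K$ and using Parseval's identity, we get $\sum_{N\le d\le2N}r(d)^2\ll N^{4\sigma-1}$. For bounded $N$ this is trivial. Put $T=\sum_{d\le N}r(d)=W(N)-1$, so that $T\asymp N^{2\sigma}$ for large $N$. Summation over dyadic ranges gives
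\[
\sum_{d\le N}r(d)^2\ll N^{4\sigma-1}\ll T^2/N .
\]
Let $G$ be the set of $d\le N$ with $r(d)\ge T/(2N)$. The other $d$ contribute at most $T/2$ to $T$. By Cauchy--Schwarz, $T^2/4\le|G|\sum_{d\le N}r(d)^2$, whence $|G|\gg N$. Finally, $G\subseteq\D_\A(N)$ and $T/(2N)\gg N^{2\delta_\A-1}$.
\end{proof}

\section{A general estimate for the exponential sum}\label{general}

Let $M$ be an integer with $1\le M<N/2$. Divide the torus $\rr^2/\Z^2$ into $M^2$ squares of side $1/M$, called \emph{cells}. The letter $B$ always denotes a cell.

\begin{Le}\label{sieve}
If $F(\xi)=\sum c_n e(n\cdot\xi)$, where $n\in\Z^2$ and $|n|\le2AM$, then
\[
\sum_B\sup_B|F|^2\ll M^2\sum|c_n|^2 .
\]
\end{Le}

\begin{proof}
A smooth function $f$ on an interval $I$ of length $1/M$ satisfies $\sup_I|f|\le M\int_I|f|+\int_I|f'|$. Hence $\sup_I|f|^2\le2M\int_I(|f|^2+M^{-2}|f'|^2)$. Applying this in each variable gives
\[
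\sup_B|F|^2\le4M^2\sum_{i,j\in\{0,1\}}M^{-2i-2j}\int_B|\partial_1^i\partial_2^jF|^2 .
\]
Sum over $B$ and use Parseval's identity.
\end{proof}

Put
\[
Y=N/M,\qquad V=\{w:\ Y/(8A)\le\cn w\le3Y\},
\]
and for a measurable set $Z\subseteq[0,1)$ define
\begin{equation}\label{mu}
\mu(Z)=\max_B\sum_{w\in V}\mes\{\theta\in Z:\ \theta v(w)\in B\},
\end{equation}
where $\theta v(w)$ is read modulo $\Z^2$.

\begin{Th}\label{gen}
We have $\displaystyle\int_Z|S(\theta)|^2\,d\theta\ll N^{2\sigma}M^2\mu(Z)$.
\end{Th}

\begin{proof}
Concatenation is injective on $P(M)\times V$. By \eqref{bil} and \eqref{leaves}, its image contains every word with $N/2\le\cn w\le3N$, and so every word that contributes to $S$. Put
\[
F(\xi)=\sum_{w\in P(M)}e\bigl(u(w)\cdot\xi\bigr).
\]
The inversion formula $\psi(x)=\int_\rr\widehat\psi(t)e(tx)\,dt$ and the identity in \eqref{bil} give
\[
S(\theta)=\int_\rr\widehat\psi(t)\sum_{w\in V}F\bigl((\theta+t/N)v(w)\bigr)\,dt .
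\]
By Cauchy--Schwarz,
\[
\int_Z|S|^2\ll|V|\int_\rr|\widehat\psi(t)|\,J(t)\,dt,\qquad
J(t)=\sum_{w\in V}\int_Z\bigl|F\bigl((\theta+t/N)v(w)\bigr)\bigr|^2d\theta .
\]
For $w\in V$ we have $|tv(w)/N|\le3|t|/M$. So if $(\theta+t/N)v(w)\in B$, then $\theta v(w)$ lies in one of $O(1+t^2)$ cells, which depend only on $B$ and $t$. The coefficients of $F$ are at most $2$, and their sum is $|P(M)|\ll M^{2\sigma}$. Lemma \ref{sieve} therefore gives
\[
J(t)\ll(1+t^2)\,\mu(Z)\sum_B\sup_B|F|^2\ll(1+t^2)\,\mu(Z)\,M^{2+2\sigma}.
\]
It remains to use $\int_\rr(1+t^2)|\widehat\psi(t)|\,dt<\infty$ and $|V|\ll(N/M)^{2\sigma}$.
\end{proof}

\section{Estimation of the quantity $\mu(Z)$}

Let $Z=Z_{Q,K}$ be nonempty. Put $R=QK$ and choose
\begin{equation}\label{M}
M=\min\bigl\{64R^2,\ \lceil4N/\sqrt R\,\rceil\bigr\}.
\end{equation}
Then $M\le5N/\sqrt R$, so $Y^2\ge R/25$. Also $M^5\le64R^2(5N/\sqrt R)^4\ll N^4$, so $M<N/2$ for large $N$, as \S\ref{general} requires.

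\begin{Le}\label{pair}
Let $\theta,\theta'\in Z$ and $w,w'\in V$. Put $v=v(w)$, $v'=v(w')$ and $\Delta=\det(v,v')$. Suppose that $\theta v$ and $\theta'v'$ lie in the same cell.
\begin{enumerate}
\item[\rm(i)] Either $\Delta=0$ or $Q\le|\Delta|\le9Y^2/K$.
\item[\rm(ii)] If $v=v'$, then $\|\theta-\theta'\|\le8A/N$.
\end{enumerate}
\end{Le}

\begin{proof}
Write
\begin{equation}\label{coll}
\theta v-\theta'v'=n+z,\qquad n\in\Z^2,\quad|z|\le1/M .
\end{equation}
The entries of $v$ and $v'$ lie in $[0,3Y]$, so
\begin{equation}\label{dets}
|\Delta|\le9Y^2,\qquad|\det(z,v')|\le6Y/M=6Y^2/N .
\end{equation}
For (ii) it is enough to show that $n\in\rr v$ when $v=v'$. Indeed, $v$ is primitive, so then $n=mv$ with $m\in\Z$. Thus $(\theta-\theta'-m)v=z$, and $|v|\ge Y/(8A)$ gives (ii).

\textbf{Case 1:} $M=64R^2$. Write $\theta=a/q+\beta$ and $\theta'=a'/q'+\beta'$ as in \eqref{aq}. Both $|\beta v|$ and $|\beta'v'|$ are at most $6K/M$, so
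\[
\Bigl|\frac aqv-\frac{a'}{q'}v'-n\Bigr|\le\frac{13K}M<\frac1{4Q^2}<\frac1{qq'} .
\]
The vector on the left belongs to $(qq')^{-1}\Z^2$, so it is zero. Thus \eqref{coll} splits into
\[
\frac aqv-\frac{a'}{q'}v'=n,\qquad\beta v-\beta'v'=z .
\]
If $v=v'$, the first equation shows that $n\in\rr v$. In general, taking determinants with $v'$ gives $a\Delta/q\in\Z$ and $|\beta\Delta|\le6Y^2/N$. Hence $q$ divides $\Delta$, which is the lower bound in (i). If $K\ge2$, the upper bound follows from $|\beta|\ge K/N$. If $K=1$, it is contained in \eqref{dets}.

\textbf{Case 2:} $M=\lceil4N/\sqrt R\,\rceil$. Now $Y^2\le R/16$. Taking the determinant of \eqref{coll} with $v'$ gives $\Delta\theta\equiv\det(z,v')\pmod1$. By \eqref{dets} and \eqref{height},
\[
\max\{|\Delta|,\,N\|\Delta\theta\|\}\le9Y^2<R\le H(\theta).
\]
The definition of the height forces $\Delta=0$. If $v=v'$, then the integer $\det(n,v)=-\det(z,v)$ has absolute value at most $6Y^2/N<1$. So it vanishes, and $n\in\rr v$.
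\end{proof}

\begin{Th}\label{mubound}
With $M$ as in \eqref{M}, we have $\mu(Z)\ll N^{-1}(Y^2/R)^\sigma$.
\end{Th}

\begin{proof}
Fix a cell $B$. By Lemma \ref{pair}(ii), every term of the sum in \eqref{mu} is $O(1/N)$. Suppose that $w$ and $w'$ both give nonzero terms. Since $[w]-[w']=\Delta/(\cn w\cn{w'})$, Lemma \ref{pair}(i) shows that either $[w]=[w']$ or
\[
Q/Y^2\ll\bigl|[w]-[w']\bigr|\ll1/K .
\]
By Lemma \ref{pack} and the bound $Y^2\gg R$, there are $O((Y^2/R)^\sigma)$ such fractions. Each comes from at most two words.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

Let $Z_{Q,K}$ be nonempty, let $R=QK$, and choose $M$ by \eqref{M}. Since $Y=N/M$, $M\le64R^2$ and $\sigma\le1$, Theorems \ref{gen} and \ref{mubound} give
\[
\int_{Z_{Q,K}}|S(\theta)|^2\,d\theta\ll N^{2\sigma-1}M^2\Bigl(\frac{Y^2}R\Bigr)^{\sigma}
=N^{4\sigma-1}M^{2-2\sigma}R^{-\sigma}\ll N^{4\sigma-1}R^{4-5\sigma}.
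\]
This is \eqref{goal} with $\eta=5\sigma-4\ge5\delta_\A-4>0$. Both theorems now follow from Lemma \ref{suff}. \qed

\end{document}
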